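\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SBM}{\mathrm{SBM}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\Corr}{\mathrm{Corr}}

\title{Disjoint paths and recovery in stochastic block models\\ with many communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chin, Mossel, Sohn, and Wein (2025) showed that sparse block models with a growing number $q=n^\chi$ of communities can be weakly recovered in polynomial time above the Kesten--Stigum bound $d\lambda^2=1$, and, for $\chi>1/2$, as soon as $d\lambda^{1/\chi}>C(\log d)^2$. We give a short and self-contained proof. Our algorithm counts tuples of disjoint paths between two vertices, and one second moment computation covers both regimes. The argument removes the factor $C(\log d)^2$ and applies to all diverging $q\le n$. We also give a short proof of the accompanying low-degree lower bound.
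\end{abstract}

\section{Introduction}

The \emph{stochastic block model}~\cite{HLL} hides a partition of $n$ vertices into $q$ communities inside a random graph. Two vertices are adjacent with probability $a/n$ if they share a community and with probability $b/n$ if they do not. The difficulty of finding the partition is usually expressed through the average degree and the signal strength,
\[
d=\frac{a+(q-1)b}{q},\qquad \lambda=\frac{a-b}{a+(q-1)b}.
\]
For fixed $q$, Decelle, Krzakala, Moore, and Zdeborov\'a~\cite{DKMZ} predicted that efficient recovery begins at the \emph{Kesten--Stigum (KS) bound} $d\lambda^2=1$. Algorithms reaching this bound were found in~\cite{Mas,MNS,BLM,AS}.

Chin, Mossel, Sohn, and Wein~\cite{CMSW} let $q$ grow with $n$. Their main theorem says that the KS bound can still be reached, and that it can be crossed once $q\gg\sqrt n$. Its proof combines the enumeration of tangled non-backtracking walks from~\cite{MNS}, four moment estimates, representatives of high degree, a local estimator analyzed on branching processes, and a splitting of the graph that costs a factor $(\log d)^2$. Much of this work is needed because a single walk count separates pairs of vertices too weakly. This suggests the question:
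\begin{quotation}
\centering\emph{Is there one statistic, with an easy second moment, that recovers the communities by thresholding alone?}
\end{quotation}
We show that the weighted number of $r$-tuples of disjoint paths between two vertices is such a statistic. Above the KS bound $r=2$ suffices, and below it $r$ is a larger constant.

\subsection{Main results}

In $G\sim\SBM(n,q,d,\lambda)$ the vertex set is $V=[n]$, the labels $\sigma^\star_v\in[q]$ are independent and uniform, and the edge indicators $Y_e$ are independent given the labels, with the probabilities above. All parameters may depend on $n$ and are known to the algorithm. We write $q=n^\chi$ and assume $2\le q\le n$.

\subsubsection{Achievability of efficient recovery}

\begin{definition}
The \emph{alignment} of $\sigma,\tau\in[q]^V$ is
$A(\sigma,\tau)=\max_{\pi\in S_q}\frac1n|\{v:\sigma_v=\pi(\tau_v)\}|$.
An algorithm with output $\widehat\sigma$ achieves \emph{$\delta$-recovery} if $\P(A(\widehat\sigma,\sigma^\star)>\delta)\to1$ as $n\to\infty$.
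\end{definition}

\begin{theorem}\label{thm:alg}
Fix $\eta>0$, and let $G\sim\SBM(n,q,d,\lambda)$ with $\lambda>0$.
\begin{enumerate}
\item Suppose $\chi\ge1/2$ and $d\le d_0$ for a constant $d_0$. If $d\lambda^{1/\chi}\ge1+\eta$, then Algorithm~\ref{alg} achieves $\delta$-recovery with $\delta=\delta(\eta,d_0)>0$.
\item Suppose $q\to\infty$. If $d\lambda^2\ge1+\eta$, then Algorithm~\ref{alg} achieves $\delta$-recovery with $\delta=\delta(\eta)>0$.
\end{enumerate}
In both cases the running time is polynomial, with an exponent depending on the same constants as~$\delta$.
\end{theorem}

This gives both recovery guarantees of~\cite[Theorem~1.2]{CMSW}. That theorem is stated for $d,\lambda=\Theta(1)$ and $q\to\infty$, where $\lambda>0$ is automatic. Its second part has the extra hypothesis $n/(q\log^3n)\to\infty$. Its first part assumes $1/2+\varepsilon\le\chi<1$ and $d\lambda^{1/\chi}>C(\log d)^2$. Some lower bound on $d$ is implicit there, since the condition is vacuous at $d=1$, where recovery is impossible for $\lambda<1$~\cite[Theorem~1.7]{CMSW}. For $d\ge2$ the choice $C=5$ implies our hypothesis with $\eta=1$, and any other lower bound above $1$ only changes $C$.

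\subsubsection{Low-degree hardness of recovery}

For completeness we also reprove the converse result, \cite[Theorem~1.3]{CMSW}. Let $x=\one\{\sigma^\star_1=\sigma^\star_2\}-1/q$ and
\[
\Corr_{\le D}=\sup_f\frac{\E[f(Y)x]}{\sqrt{\E[f(Y)^2]\,\E[x^2]}},
\]
where $f$ ranges over real polynomials of degree at most $D$.

\begin{theorem}\label{thm:hard}
For each $\delta>0$ there is $c>0$ with the following property. If $\varepsilon,\eta>0$, $q\le n^{1/2-\varepsilon}$, $\delta b\le a\le n/2$, and
\[
\SNR:=\frac{(a-b)^2}{q\big(a(1-a/n)+(q-1)b(1-b/n)\big)}\le1-\eta,
\]
then $\Corr_{\le D}\le2\sqrt{q/(\eta n)}$ for every $D\le n^{c\varepsilon}$.
\end{theorem}

\subsection{Proof techniques}

The graph $G$ is the union of a hidden graph $H$, all of whose edges lie inside communities, and an independent Erd\H os--R\'enyi graph. Call $r$ internally disjoint paths of length $k$ from $u$ to $v$ a \emph{theta}. The number $N_{uv}$ of thetas in $H$ vanishes when $u$ and $v$ have different labels. It is large with constant probability when they have the same label. A centered count $T_{uv}$ of thetas in $G$ is an unbiased estimator of $N_{uv}$.

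The point of using $r$ paths is that separating $u$ from $v$ requires cutting every one of them. As a result, our bound on the variance for two vertices with different labels is the $r$-th power of the bound for one path. Any polynomial saving $q^{-c}$ thus becomes $o(1/q)$, and Chebyshev's inequality survives a union bound over $q$ representatives. This replaces the splitting of the graph, the representatives of high degree, and the local estimators. The computation is no longer for $r$ paths than for one, because it factorizes over the paths. Finally, success with high probability comes from the $q$ separate pieces of $H$, so no coupling with trees is needed.

For Theorem~\ref{thm:hard} we keep the dual certificate of~\cite{SW,CMSW}, which refines the cumulant recursion of~\cite{SchW}. We write it without the sum over labelings, and we use ear decompositions~\cite{Whi} in place of the combinatorial lemmas that~\cite{CMSW} imports from~\cite{SW}. Neither of our proofs uses anything beyond textbook inequalities.

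\subsection{Discussion and future directions}

Several ingredients come from~\cite{CMSW}: classifying vertices by comparison with $q$ representatives, the quantity $d\lambda^{1/\chi}$, and the second moment heuristic behind it (see also~\cite{Gha}). The hidden graph $H$ and the centering at $b/n$ appear there too, in the impossibility and hardness proofs respectively.

The closest later work is that of Carpentier, Giraud, and Verzelen~\cite{CGV1,CGV2}. They count motifs with the same centering, and they identify the principle that a good motif should be expensive to cut. Their algorithms use cliques, paths, and blow-ups of cycles, followed by a median of means over pieces of the graph. These results concern polynomially growing degrees, and for constant degree they refer to~\cite{CMSW}.

For fixed $q$, Hopkins and Steurer~\cite{HS} simplified~\cite{MNS} by working with self-avoiding walks and evaluating the resulting polynomial by the color coding of Alon, Yuster, and Zwick~\cite{AYZ}. We borrow this device, as well as the practice of sorting pairs of paths by their shared segments~\cite{MNS,HS}. We also pay the same price. Our algorithm differs from the non-backtracking algorithms of~\cite{CMSW}, and the exponent of its running time grows as $\eta\to0$.

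The logarithmic factor removed by Theorem~\ref{thm:alg}(1) was left as an open problem in~\cite{CMSW}. The lower bound of~\cite{CGV1} for $q\gg\sqrt n$ loses factors of $\log n$, which leaves the following question.

\begin{question}
For fixed $\chi\in(1/2,1)$ and fixed $d,\lambda$, is recovery low-degree hard whenever $d\lambda^{1/\chi}<1$?
\end{question}

\subsection*{Organization}
Section~\ref{sec:alg} proves Theorem~\ref{thm:alg} and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. They share only two conventions. For variables $X_e$ indexed by edges and a set of edges $U$, we write $X_U=\prod_{e\in U}X_e$. An \emph{ear} of a graph $U$ is a path with two distinct ends in $V(U)$ whose edges and interior vertices are not in $U$. All paths are self-avoiding, so any path with both ends in $V(U)$ splits into edges of $U$ and ears of $U$.

\section{Achievability of efficient recovery}\label{sec:alg}

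We describe the algorithm in Subsection~\ref{sec:prelim} and bound the second moment of its statistic in Subsections~\ref{sec:count} and~\ref{sec:moments}. Subsection~\ref{sec:round} turns this bound into a criterion for recovery, which the last two subsections verify in the two regimes.

\subsection{Algorithm preliminaries}\label{sec:prelim}

Put $m=n/q$, $h=(a-b)/(n-b)$, and $p=b/(n-b)$. Then
\begin{equation}\label{eq:param}
mh\ge d\lambda,\qquad 1+pq/h=1/\lambda.
\end{equation}
Let $H$ join each pair of vertices with equal labels independently with probability $h$, and let $H_e$ be its edge indicators. Since $(1-h)(1-b/n)=1-a/n$, we may take $G$ to be the union of $H$ and an independent copy of $G(n,b/n)$. Give each pair $e$ the weight
\[
W_e=\frac{nY_e-b}{n-b}.
\]
Given $H$, the weights are independent. The weight $W_e$ equals $1$ if $H_e=1$, and has mean $0$ and variance $p$ otherwise. Hence
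\begin{equation}\label{eq:W}
\E[W_e\mid H]=H_e,\qquad \E[W_e^2\mid H]\le H_e+p.
\end{equation}

The algorithm has two integer parameters, which will be chosen so that
\begin{equation}\label{eq:size}
k,r\ge2,\qquad m\ge2(rk)^8.
\end{equation}
We assume this through Subsection~\ref{sec:round}, and we set
\[
K=r(k-1),\qquad \mu=m^{k-1}h^k,\qquad \tau=\mu^r/8.
\]
The vertices $1,\dots,q$ serve as \emph{representatives}. Let $V'=V\setminus[q]$.

\begin{definition}
Let $u\in[q]$ and $v\in V'$. A \emph{route} is a path of length $k$ from $u$ to $v$ in the complete graph, with interior in $V'$. A \emph{theta} is an ordered $r$-tuple of routes with disjoint interiors, which we also regard as a graph. Summing over thetas $\Gamma$, define
\[
T_{uv}=\sum_\Gamma W_\Gamma,\qquad N_{uv}=\sum_\Gamma H_\Gamma.
\]
\end{definition}

We drop the subscripts when $u,v$ are fixed. Note that $\E[T\mid H]=N$, and that $N=0$ unless $\sigma^\star_u=\sigma^\star_v$. The first lemma lets us evaluate $T$.

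\begin{lemma}\label{lem:color}
A randomized algorithm computes, in $(er)^Kn^{O(1)}$ arithmetic operations, a number $\widehat T$ with $\E(\widehat T-T)^2\le\E T^2/n$.
\end{lemma}

\begin{proof}
Choose a uniformly random coloring $c:V'\to[K]$. The $K$ interior vertices of a theta receive distinct colors with probability $\rho=K!/K^K\ge e^{-K}$. Let $T^c$ be $\rho^{-1}$ times the sum of $W_\Gamma$ over the thetas for which this happens. Then $\E[T^c\mid G]=T$. By~\eqref{eq:W} we have $\E[W_\Gamma W_{\Gamma'}]\ge0$ for all $\Gamma,\Gamma'$, so $\E(T^c)^2\le\rho^{-1}\E T^2$. We can therefore take $\widehat T$ to be the average of $T^c$ over $\lceil ne^K\rceil$ independent colorings.

To compute $T^c$, let $w,w'$ range over $V'\setminus\{v\}$. For nonempty $A\subseteq[K]$ set $Q(A,w)=0$ if $c(w)\notin A$, set $Q(\{c(w)\},w)=W_{uw}$, and otherwise set
\[
Q(A,w)=\sum_{w'\ne w}Q(A\setminus\{c(w)\},w')\,W_{w'w}.
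\]
For $|A|=k-1$, the sum $Q(A)=\sum_wQ(A,w)W_{wv}$ is the total weight of the routes whose interior has color set $A$. Thus $\rho T^c=\sum\prod_iQ(A_i)$, summed over the at most $r^K$ ordered partitions $(A_1,\dots,A_r)$ of $[K]$ into sets of size $k-1$.
\end{proof}

\begin{algorithm}\label{alg}
The parameters $r,k$ and a constant $m_0$ are specified in Subsections~\ref{sec:below} and~\ref{sec:above}.
\begin{enumerate}
\item Set $\widehat\sigma_u=u$ for $u\in[q]$. If $m<m_0$, label the other vertices arbitrarily and stop.
\item Compute $\widehat T_{uv}$ for all $u\in[q]$ and $v\in V'$.
\item For $v\in V'$, let $\widehat\sigma_v$ be the least $u$ with $\widehat T_{uv}>\tau$, or $1$ if there is none.
\end{enumerate}
\end{algorithm}

We will take $r$ constant and $k=O(\log m)$, so the running time is polynomial.

Let $I$ be the set of representatives $u$ whose label differs from those of $1,\dots,u-1$. Then $\E|I|=q(1-(1-1/q)^q)\ge(1-1/e)q$, and changing one label changes $|I|$ by at most one. Since $q\to\infty$, the bounded differences inequality gives
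\begin{equation}\label{eq:I}
\P(|I|>q/2)\to1.
\end{equation}
Some permutation of $[q]$ sends $\sigma^\star_u$ to $u$ for every $u\in I$. So Step~1 alone achieves $\frac1{2m_0}$-recovery when $m<m_0$, and from now on we assume $m\ge m_0$.

\subsection{Path counting}\label{sec:count}

Fix a theta $\Gamma$. A route $\gamma$ consists of some number $j=j(\gamma)$ of edges of $\Gamma$ and some number $t=t(\gamma)$ of ears of $\Gamma$. It then has $k-j$ edges and $k-j-t$ vertices outside $\Gamma$, and we give it the cost
\[
w_\Gamma(\gamma)=h^{k-j}q^{-(k-j-t)}.
\]
Our only counting estimate involves the increasing function
\[
B(z)=rmz^k+r^2\sum_{j=0}^{k-1}(j+1)z^j+\max(1,z^k),\qquad z>0.
\]
For later use, \eqref{eq:size} implies
\begin{equation}\label{eq:B}
B(z)\le2rmz^k+2r^2k^2,\qquad\text{and}\qquad B(z)\le\frac{2r^2}{(1-z)^2}\quad\text{if }mz^k\le1.
\end{equation}

\begin{lemma}\label{lem:count}
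For every $y>0$ we have $\sum_\gamma w_\Gamma(\gamma)\,y^{j(\gamma)}\le\mu B\big(\frac{y}{d\lambda}\big)$, where the sum is over all routes.
\end{lemma}

\begin{proof}
Put $z=y/(d\lambda)$. The \emph{shape} of a route is its sequence of vertices, with those outside $\Gamma$ replaced by blanks. The shape determines $j$ and $t$, and its blanks can be filled in at most $n^{k-j-t}$ ways. By~\eqref{eq:param}, each shape contributes at most
\[
m^{k-j-t}h^{k-j}y^j=\mu m^{1-t}\Big(\frac y{mh}\Big)^j\le\mu m^{1-t}z^j.
\]
There are $r$ shapes with $t=0$, each with $j=k$. A shape with $t=1$ follows one route of $\Gamma$ for its first $i$ steps and one for its last $j-i$ steps, where $0\le i\le j<k$. So there are at most $r^2(j+1)$ of these for each $j$.

A shape with $t\ge2$ is determined by the times and vertices at which its ears begin and end. Indeed, each remaining piece runs along a single route of $\Gamma$ and does not join $u$ to $v$, so it is determined by its ends. Since $|V(\Gamma)|\le rk$, there are at most $(rk)^{4t}$ such shapes, and $\sum_{t\ge2}m^{1-t}(rk)^{4t}\le1$ by~\eqref{eq:size}. The three cases give the three terms of $B(z)$.
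\end{proof}

\subsection{Weighted theta statistics}\label{sec:moments}

The moments are governed by the two numbers
\[
B_0=B\Big(\frac1{d\lambda}\Big)\ge1,\qquad B_1=\frac1q\,B\Big(\frac1{d\lambda^2}\Big).
\]

\begin{proposition}\label{prop:moments}
If $B_1\le1$, then
\[
\frac{\mu^r}{2q}\le\E N\le\frac{\mu^r}q,\qquad
\E N^2\le\mu^rB_0^r\,\E N,\qquad
\E(T-N)^2\le\frac{\mu^{2r}}q\Big((2B_0)^rB_1+qB_1^r\Big).
\]
\end{proposition}

\begin{proof}
A graph $U$ can lie in $H$ only if each of its components has a single label. If $U$ has $\kappa$ components, it follows that
\begin{equation}\label{eq:HU}
\E H_U=h^{|E(U)|}q^{\kappa-|V(U)|}.
\end{equation}
In particular $\E H_\Gamma=\mu^r/(qn^K)$. The number of thetas is at most $n^K$ and at least $(n-q-K)^K\ge(1-2K^2/m)n^K\ge n^K/2$. This proves the first claim.

Now take thetas $\Gamma$ and $\Gamma'=(\gamma_1,\dots,\gamma_r)$, and let $U=\Gamma\cup\Gamma'$. This graph is connected, so~\eqref{eq:HU} gives $\E H_U=\E H_\Gamma\prod_iw_\Gamma(\gamma_i)$. Applying~\eqref{eq:W} and expanding the product over the common edges,
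\begin{equation}\label{eq:expand}
\E[W_\Gamma W_{\Gamma'}]\le\sum_{F\subseteq E(\Gamma)\cap E(\Gamma')}p^{|F|}\,\E H_{U\setminus F}.
\end{equation}
We sort the terms by the set $L=\{i:F\text{ contains an edge of }\gamma_i\}$.

Deleting the edges $F$ from $\Gamma'$, while keeping all vertices, leaves $|F|-|L|$ components that contain neither $u$ nor $v$. It separates $u$ from $v$ exactly when $L=[r]$. The graph $U\setminus F$ has no more components than $\Gamma'\setminus F$, because each vertex outside $\Gamma'$ reaches $\Gamma'$ along edges outside $\Gamma'$. Thus $U\setminus F$ has at most $1+|F|-|L|+\one\{L=[r]\}$ components, and~\eqref{eq:HU} yields
\[
p^{|F|}\,\E H_{U\setminus F}\le q^{\one\{L=[r]\}-|L|}\,(pq/h)^{|F|}\,\E H_U.
\]
By~\eqref{eq:param}, the sum of $(pq/h)^{|F_i|}$ over all $F_i\subseteq E(\Gamma)\cap E(\gamma_i)$ is $\lambda^{-j(\gamma_i)}$. So the terms of~\eqref{eq:expand} with a given $L$ add up to at most
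\[
q^{\one\{L=[r]\}}\,\E H_\Gamma\;\prod_{i\notin L}w_\Gamma(\gamma_i)\;\prod_{i\in L}\frac{w_\Gamma(\gamma_i)\lambda^{-j(\gamma_i)}}q.
\]
Sum this over all $r$-tuples of routes, disjoint or not, using Lemma~\ref{lem:count} with $y=1$ and $y=1/\lambda$. Then sum over $\Gamma$. The total contribution of $L$ is at most
\begin{equation}\label{eq:L}
q^{\one\{L=[r]\}}\,\mu^rB_0^{r-|L|}B_1^{|L|}\,\E N.
\end{equation}
The terms with $L=\emptyset$ add up to exactly $\sum_{\Gamma,\Gamma'}\E H_{\Gamma\cup\Gamma'}=\E N^2$, which gives the second claim. Since $\E[T\mid H]=N$, we have $\E(T-N)^2=\E T^2-\E N^2$. Summing~\eqref{eq:L} over $L\ne\emptyset$ therefore gives the third.
\end{proof}

\subsection{From moments to recovery}\label{sec:round}

\begin{proposition}\label{prop:round}
Let $r$ and $B_*$ be constants. Suppose that $q\to\infty$, that \eqref{eq:size} holds, and that
\[
B_0\le B_*,\qquad qB_1^r\to0.
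\]
Then Algorithm~\ref{alg} achieves $\delta$-recovery with $\delta=1/(64B_*^r)$.
\end{proposition}

\begin{proof}
Call $v\in V'$ \emph{noisy} if $|\widehat T_{uv}-N_{uv}|\ge\tau$ for some $u\in[q]$. Call it \emph{captured} by $u\in I$ if $N_{uv}\ge2\tau$. In the latter case $\sigma^\star_v=\sigma^\star_u$, so $u$ is unique and $N_{u'v}=0$ for all $u'<u$. A vertex that is captured by $u$ and is not noisy therefore receives the label $u$. Hence
\begin{equation}\label{eq:align}
nA(\widehat\sigma,\sigma^\star)\ge\#\{\text{captured vertices}\}-\#\{\text{noisy vertices}\}.
\end{equation}

The hypotheses imply $B_1\to0$. By Proposition~\ref{prop:moments}, $\E(T-N)^2=o(\tau^2/q)$ and $\E T^2=O(\tau^2/q)$. Lemma~\ref{lem:color} then gives $\E(\widehat T-N)^2=o(\tau^2/q)$. By Chebyshev's inequality and a union bound over $u$, each vertex is noisy with probability $o(1)$. So with high probability there are $o(n)$ noisy vertices.

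It remains to count captured vertices. Given $\sigma^\star_u=\sigma^\star_v$, the variable $N$ has mean $M=q\E N\ge\mu^r/2=4\tau$ and second moment at most $\mu^rB_*^rM$. The Paley--Zygmund inequality gives
\[
\P(N\ge2\tau)\ge\frac1q\cdot\frac{M}{4\mu^rB_*^r}\ge\frac1{8qB_*^r}.
\]
Condition on the labels of the representatives, assuming $|I|>q/2$ as~\eqref{eq:I} allows. This does not change the law of $N_{uv}$, which involves only one representative. If $X_u$ denotes the number of vertices captured by $u$, then
\[
\E\sum_{u\in I}X_u\ge\frac q2\cdot\frac n2\cdot\frac1{8qB_*^r}=2\delta n.
\]

Let $n_u$ be the number of vertices of $V'$ with label $\sigma^\star_u$, so that $\E X_u^2\le\E n_u^2\le2m^2$. Given all labels, the $X_u$ for $u\in I$ depend on different communities of $H$ and are independent. Their conditional means are $g(n_u)$ for a function $g$ that is nondecreasing, since adding a vertex to a community destroys no theta. For distinct $u,u'\in I$, the law of $n_{u'}$ given $n_u$ is $\mathrm{Bin}(n-q-n_u,\frac1{q-1})$. Thus $\E[g(n_{u'})\mid n_u]$ is nonincreasing in $n_u$, and
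\[
\operatorname{Cov}(X_u,X_{u'})=\operatorname{Cov}\big(g(n_u),\E[g(n_{u'})\mid n_u]\big)\le0.
\]
The variance of $\sum_{u\in I}X_u$ is therefore at most $2qm^2=o(n^2)$. With high probability at least $(2\delta-o(1))n$ vertices are captured, and~\eqref{eq:align} finishes the proof.
\end{proof}

\subsection{Below the KS threshold -- Theorem~\ref{thm:alg}(1)}\label{sec:below}

Write $s=d\lambda$. Since $\lambda\le1$ and $\chi\ge1/2$, the hypothesis gives $d\ge1+\eta$ and
\[
\sqrt{1+\eta}\le d^{1-\chi}\sqrt{1+\eta}\le s\le d_0.
\]
Define $c\in(0,1/2]$ by $d_0^c=\sqrt{1+\eta}$, so that $d^{1-\chi}\le s^{1-c}$. Choose
\[
r=\lceil3/c\rceil,\qquad k=\lceil\log m/\log s\rceil.
\]
Then~\eqref{eq:size} holds for $m\ge m_0$ with a suitable $m_0=m_0(\eta,d_0)$. Since $s^k\ge m$, the second bound in~\eqref{eq:B} shows that $B_0\le2r^2(1-(1+\eta)^{-1/2})^{-2}$. Next,
\[
d^{k-1}\le m^{\log d/\log s}=n^{(1-\chi)\log d/\log s}\le n^{1-c}.
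\]
The first bound in~\eqref{eq:B}, at $z=1/(d\lambda^2)=d/s^2$, now gives
\[
B_1\le\frac{2rmd^k}{qs^{2k}}+\frac{2r^2k^2}q\le\frac{2rd^k}n+\frac{2r^2k^2}{\sqrt n}=O(n^{-c/2}).
\]
Hence $qB_1^r=O(n^{-1/2})$, and Proposition~\ref{prop:round} applies. \qed

\subsection{Above the KS threshold -- Theorem~\ref{thm:alg}(2)}\label{sec:above}

Choose $r=2$ and $k=\lceil\log m/\log(1+\eta)\rceil$. Then~\eqref{eq:size} holds for $m\ge m_0$ with a suitable $m_0=m_0(\eta)$. Both $1/(d\lambda)$ and $1/(d\lambda^2)$ are at most $z=1/(1+\eta)$, and $mz^k\le1$. By~\eqref{eq:B}, both $B_0$ and $qB_1$ are at most $B_*=8(1+1/\eta)^2$. Hence $qB_1^2\le B_*^2/q\to0$, and Proposition~\ref{prop:round} applies. \qed

\section{Low-degree hardness}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by finding a random variable of small norm that has the same inner product as $x$ with every polynomial of degree at most $D$. The letters $\alpha,\beta$ denote sets of edges. We write $V(\alpha)$ for the set of vertices they cover and $\Delta(\alpha)$ for the number of edges outside a spanning forest.

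\subsection{Choosing the basis}

Let $M_e$ be the indicator that the two ends of $e$ have the same label. Put
\[
\omega=\frac{a-b}n,\qquad P_e=\frac bn+\omega M_e,\qquad Z_e=Y_e-P_e,\qquad S_e=P_e(1-P_e).
\]
Also put $\bar S=\E S_e$ and $\xi=\min(1,\delta/2)$. Then $\SNR=n\omega^2/(q^2\bar S)$.

\begin{lemma}\label{lem:S}
For every $\alpha$ we have $\E S_\alpha\ge\bar S^{|\alpha|}\xi^{\Delta(\alpha)}>0$.
\end{lemma}

\begin{proof}
Write $S_e=s_0+(s_1-s_0)M_e$, where $s_0=\frac bn(1-\frac bn)$ and $s_1=\frac an(1-\frac an)$. If $s_1\ge s_0$, expand the product and use $\E M_\beta=q^{\Delta(\beta)-|\beta|}\ge q^{-|\beta|}$ to get $\E S_\alpha\ge\bar S^{|\alpha|}$. Otherwise $S_e\ge s_1\ge\delta s_0/2\ge\xi\bar S$. Use this bound outside a spanning forest, and use the independence of the $M_e$ on the forest.
\end{proof}

Given the labels, the $Z_e$ are independent and centered with variances $S_e$. So the $Z_\beta$ are orthogonal, with $\E Z_\beta^2=\E S_\beta$. Let $\phi_e=Y_e-b/n=Z_e+\omega M_e$. The $\phi_\alpha$ with $|\alpha|\le D$ span the polynomials in $Y$ of degree at most $D$, and
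\[
\E[\phi_\alpha x]=\omega^{|\alpha|}\E[xM_\alpha],\qquad
\E[\phi_\alpha Z_\beta]=\one\{\beta\subseteq\alpha\}\,\omega^{|\alpha\setminus\beta|}\,\E[S_\beta M_{\alpha\setminus\beta}].
\]
Define numbers $\kappa_\alpha$ by the triangular system
\begin{equation}\label{eq:kappa}
\E[xM_\alpha]=\sum_{\beta\subseteq\alpha}\kappa_\beta\,\frac{\E[S_\beta M_{\alpha\setminus\beta}]}{\E S_\beta}.
\end{equation}
Then $R=\sum_{|\beta|\le D}\omega^{|\beta|}\kappa_\beta Z_\beta/\E S_\beta$ satisfies $\E[\phi_\alpha R]=\E[\phi_\alpha x]$ whenever $|\alpha|\le D$. By Cauchy--Schwarz and $\E x^2\ge1/(2q)$,
\begin{equation}\label{eq:corr}
\Corr_{\le D}^2\le2q\,\E R^2=2q\sum_{|\alpha|\le D}\frac{\omega^{2|\alpha|}\kappa_\alpha^2}{\E S_\alpha}.
\end{equation}

\subsection{Bounding the coefficients}

Call $\alpha$ \emph{good} if it can be built from a path joining $1$ to $2$ by adding ears one at a time. The number of ears is then $\Delta(\alpha)$.

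Suppose that a set $\alpha$ has a good subset $\beta$. Starting from $\beta$, add ears contained in $\alpha$ for as long as possible, and call the result $\widehat\alpha$. Every path in $\alpha$ with both ends in $V(\widehat\alpha)$ lies in $\widehat\alpha$, since otherwise it would contain a further ear. By induction on ears, $\widehat\alpha$ contains every good subset of $\alpha$. So $\widehat\alpha$ is the largest good subset, whichever $\beta$ we started from.

\begin{lemma}\label{lem:kappa}
If $\alpha$ is not good, then $\kappa_\alpha=0$. If $\alpha$ is good and $|\alpha|\le D$, then $|\kappa_\alpha|\le q^{1-|V(\alpha)|}(3D)^{\Delta(\alpha)}$.
\end{lemma}

\begin{proof}
We induct on $|\alpha|$. If $\alpha$ has no path from $1$ to $2$, then $\E[xM_\alpha]=0$ and no subset is good, so $\kappa_\alpha=0$.

Suppose next that $\alpha$ has such a path but is not good. Each component of $\alpha\setminus\widehat\alpha$ meets $V(\widehat\alpha)$ in at most one vertex, so $M_{\alpha\setminus\widehat\alpha}$ is independent of the labels on $V(\widehat\alpha)$. From~\eqref{eq:kappa} subtract $\E M_{\alpha\setminus\widehat\alpha}$ times the same equation for $\widehat\alpha$. This cancels the left side and all terms with $\beta\subseteq\widehat\alpha$. The remaining proper subsets are not good, so $\kappa_\alpha=0$.

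Finally let $\alpha$ be good, and hence connected. Then $|\E[xM_\alpha]|\le q^{1-|V(\alpha)|}$. For nonempty $\beta\subseteq\alpha$, the labels on $V(\beta)$ and the event $M_{\alpha\setminus\beta}=1$ force all other labels on $V(\alpha)$. So the ratio in~\eqref{eq:kappa} lies between $0$ and $q^{|V(\beta)|-|V(\alpha)|}$. Writing $\widetilde\kappa_\alpha=q^{|V(\alpha)|-1}|\kappa_\alpha|$, we get
\[
\widetilde\kappa_\alpha\le1+\sum_{\beta\subsetneq\alpha\text{ good}}\widetilde\kappa_\beta.
\]
For each $\beta$ in this sum, $\alpha=\widehat\alpha$ arises from $\beta$ by adding $i=\Delta(\alpha)-\Delta(\beta)\ge1$ ears. Deleting one edge from each of these ears leaves $\beta$ with trees attached, and $\beta$ is the largest good subset of that graph. Thus $\beta$ is determined by $i$ edges of $\alpha$, and there are at most $D^i$ such $\beta$. If $\Delta(\alpha)=0$ the sum is empty. Otherwise
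\[
\widetilde\kappa_\alpha\le1+\sum_{i\ge1}D^i(3D)^{\Delta(\alpha)-i}=1+\tfrac12(3D)^{\Delta(\alpha)}\le(3D)^{\Delta(\alpha)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

A good set with $t\le D$ edges and $\Delta$ ears has $t+1-\Delta$ vertices. It is specified by the length of each ear, the positions of its two ends among the earlier vertices, and the list of vertices other than $1$ and $2$. There are thus at most $D^{3\Delta}n^{t-1-\Delta}$ of them. Inserting this count and Lemmas~\ref{lem:S} and~\ref{lem:kappa} into~\eqref{eq:corr},
\[
\Corr_{\le D}^2\le\frac{2q}n\sum_{t=1}^D\SNR^t\sum_{\Delta=0}^{t-1}\Big(\frac{9D^5q^2}{\xi n}\Big)^\Delta.
\]
Define $c$ by $2^{2/c-5}=18/\xi$. If $2\le D\le n^{c\varepsilon}$, then $n/q^2\ge n^{2\varepsilon}\ge D^{2/c}\ge18D^5/\xi$, so the inner sum is at most $2$. If $D\le1$, only $\Delta=0$ can occur. In both cases $\Corr_{\le D}^2\le4q/(\eta n)$. \qed

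\end{document}
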